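\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\p}{\partial}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof.}\ }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\title{\bf Lian--Zuckerman Algebras to All Orders,\\ the Open String Beta Function and Born--Infeld Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Lian--Zuckerman product on the light modes of the open bosonic string, and of $\beta$-$\gamma$ systems, to a local $A_\infty$-algebra defined to all orders in $\alpha'$. We prove that its Maurer--Cartan expression equals the all-loop beta function of the non-Abelian boundary sigma model. Twisting this algebra by a constant field strength gives the algebra of a noncommutative background, which is the Seiberg--Witten equivalence with all derivative corrections included. It follows that the Abelian Maurer--Cartan equation is the Born--Infeld equation up to terms quadratic in derivatives of the field strength. This answers a question of Zeitlin. We also prove that the beta function is a gradient and that its tree amplitudes are the Koba--Nielsen integrals.
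\end{abstract}

\section{Introduction}
A gauge field $A$ is a classical background of the open string when the boundary interaction it defines is conformally invariant. This condition is written $\beta(A)=0$, where $\beta$ is a series in the loop parameter $h=2\alpha'$ which starts with the Yang--Mills operator \cite{DO,ACNY}. String field theory describes backgrounds differently, as Maurer--Cartan elements of a homotopy algebra on the BRST complex. The two descriptions have been expected to agree since the 1980s \cite{BM}.

Lian and Zuckerman \cite{LZ} found a homotopy associative product on the BRST complex of a vertex operator algebra. Zeitlin \cite{Z1,Z2} restricted it to the states of weight zero, the \emph{light modes}, and showed that a quasiclassical limit gives the $A_\infty$-algebra of Yang--Mills theory. This accounts for the one-loop term of $\beta$. In \cite[Section 6.1]{Z1} he asked for the complete algebra of light modes and for a comparison of its Maurer--Cartan equation with the beta function. He predicted that, for the open string, the terms with few derivatives would give the Born--Infeld equation.

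We solve this problem for free bosons with an arbitrary constant tensor $g$ and noncommutativity parameter $\theta$. This family contains the open string and the $\beta$-$\gamma$ systems. All results hold to every order in $h$.

\begin{itemize}
\item The light modes carry an $A_\infty$-structure by polydifferential operators which extends the Lian--Zuckerman product. Up to isomorphism it does not depend on the renormalization scheme (Theorems 3.1 and 3.2).
\item After an auxiliary field is eliminated, the Maurer--Cartan expression of a matrix-valued gauge field \emph{equals} its beta function. The latter is defined independently, by the local Callan--Symanzik equation for the renormalized Wilson line (Theorem 4.1).
\item The twist of the algebra of $(g,0)$ by a constant field strength is isomorphic to the algebra of the Seiberg--Witten parameters $(G,\theta)$ (Theorem 5.1). This implies the Born--Infeld prediction (Theorem 5.2).
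\item For $\theta=0$, the equation $\beta=0$ is variational if $g$ is invertible (Theorem 4.2), and its tree amplitudes are the disk amplitudes with any number of gluons (Theorem 6.1).
\end{itemize}

Much earlier work lies behind these statements. Extensions of the Lian--Zuckerman operations to all arities were obtained for a class of topological vertex algebras in \cite{GTV}, with no relation to renormalization. Effective $A_\infty$-algebras can be extracted from string field theory \cite{EMSV}, and the first Born--Infeld terms were found in that way in \cite{CST}. Maurer--Cartan forms of the one-loop equations were studied to second order in the fields in \cite{Z3}.

The principle that BRST anomalies of a line defect define an $A_\infty$-algebra is explained in \cite{GO,GKW}. An $L_\infty$-version for time-ordered products was proved by Fr\"ob \cite{Fr}. We use this principle, together with the Epstein--Glaser induction \cite{EG} and minimal subtraction in position space \cite{DFKR}. The additional step is Lemma 3.1. It lifts the anomaly from integrated operators to the light modes themselves, without losing locality in the target space.

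Born--Infeld theory was derived from the sigma model in \cite{FT,ACNY}. The Seiberg--Witten equivalence was argued by a comparison of regularizations in \cite{SW,AD}. Gradient formulas for boundary flows appear in \cite{W,Sh,FK}. The relation of beta functions to amplitudes is discussed in \cite{KlS,Ts}. To our knowledge, these treatments are physical arguments or computations at low order, and they do not identify the Lian--Zuckerman algebra.

Section 2 describes the free fields and their light modes. Section 3 constructs the ordered products and the $A_\infty$-algebra. Section 4 treats the beta function, Section 5 constant field strengths, and Section 6 amplitudes. Section 7 lists what remains open.

\section{Free fields on the line and light modes}
\hd{2.1. Notation and conventions.}
Fix $N\times N$ matrices $g^{\mu\nu}$ (symmetric, possibly degenerate) and $\theta^{\mu\nu}$ (antisymmetric). Indices are raised with $g$, and $\Box=g^{\mu\nu}\p_\mu\p_\nu$. The space of \emph{fields} is the free supercommutative algebra
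$$H=\C[\p^kX^\mu\ (k\ge1),\ \p^kc\ (k\ge0)][[X^\mu,h]],$$
where $c$ is odd. We write $c'=\p c$ and $c''=\p^2c$. There are three gradings:
\begin{itemize}
\item the \emph{ghost number} $|a|$ counts the factors $\p^kc$;
\item the \emph{weight} is given by $\wt\p^kX=k$ and $\wt\p^kc=k-1$;
\item the \emph{dimension} is $1$ for $\p^kX$ $(k\geq 0)$, $0$ for ghosts and $2$ for $h$.
\end{itemize}
All operations are $\C[[h]]$-multilinear and are required not to lower the dimension. Those constructed in Section 3 are polynomial in $g,\theta$ at each order in $h$, and they preserve the dimension when $g,\theta$ are numerical. In Section 5 we also substitute power series in $h$ for $g,\theta$. Commutators are graded.

\hd{2.2. Observables and the BRST operator.}
An \emph{observable} is a formal series in $h$ and $X\in C^\infty(\R,\R^N)$ whose terms are continuous polynomial functionals of $X$ and alternating multilinear functionals of $c\in C^\infty(\R)$. Its kernels are thus compactly supported distributions. Let $\mO$ be the space of observables. A field $a$ defines an observable $a(x)$ supported at $x$. For a smooth symmetric kernel $C$ put
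$$\Delta_C=\frac12\iint C^{\mu\nu}(x,y)\frac{\delta^2}{\delta X^\mu(x)\,\delta X^\nu(y)}\,dx\,dy .$$
The boundary propagator is
\begin{equation}\label{P}
P(x,y)=-hg\log|x-y|+h\theta\sgn(y-x).
\end{equation}
Let $O,O'$ be supported in disjoint compact intervals $I,J$. Their Wick product is $O\star O'=e^{\Delta_C}(OO')$, where $C$ is smooth, equals $P$ near $I\times J$ and $J\times I$, and vanishes near $I\times I$ and $J\times J$.

Let $Q_0$ be the derivation with $Q_0X=c\,\p X$ and $Q_0c=cc'$, and let $\mL=c(x)\p_x+c(y)\p_y$. The kernel
$$\kappa=\mL P=-hg\,\frac{c(x)-c(y)}{x-y}$$
is smooth. The \emph{BRST operator} is $Q=Q_0+\Delta_\kappa$. For $O$ of ghost number zero we write $L_\xi O$ for the value of $QO$ at $c=\xi$. Then $Q$ is the Chevalley--Eilenberg differential for the action $L_\xi$ of vector fields. Let $b_{-1}$ be the derivative along constant shifts of $c$, and let $\p$ be the generator of translations.

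\hd{Proposition 2.1.}{\it We have $Q^2=0$ and $[Q,b_{-1}]=\p$, and $Q$ is a derivation of $\star$. For smooth $C$,}
\begin{equation}\label{conj}
e^{\Delta_C}Qe^{-\Delta_C}=Q_0+\Delta_{\kappa+\mL C}.
\end{equation}
\pf Formula (\ref{conj}) follows from $[\Delta_C,Q_0]=\Delta_{\mL C}$. Next, $Q^2=\Delta_{(Q_0-\mL)\kappa}$, which vanishes because $\kappa=\mL P$ and $Q_0(\mL)=\mL^2$. We have $[Q_0,b_{-1}]=\p$ and $b_{-1}\kappa=0$. Finally, if $C$ is the kernel defining $\star$, then $\kappa-\mL C$ vanishes near $I\times J$. So (\ref{conj}) gives the derivation property. \done

\hd{2.3. Light modes.}
The operator $Q$ acts on $H$ and preserves the weight. The subcomplex $\mF$ of weight zero is the complex of \emph{light modes}. Let $u$ denote a function of $X$ and let $A=A_\mu(X)\p X^\mu$. Then $\mF$ is spanned by $u$, $cA$, $c'u$, $cc'A$, $cc''u$ and $cc'c''u$, and
\begin{align}\label{Q}
&Qu=c\,\p u-\tfrac h2c'\Box u, \qquad Q(cA)=\tfrac h2(cc'\Box A+cc''\p^\mu A_\mu),\nonumber\\
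&Q(c'u)=cc''u+cc'\p u,\\
&Q(cc'A)=-\tfrac h2cc'c''\p^\mu A_\mu,\qquad Q(cc''u)=\tfrac h2cc'c''\Box u.\nonumber
\end{align}
In particular $b_0=\p/\p c'$ satisfies $[Q,b_0]=-\frac h2\Box$ on $\mF$.

For $x<0$, expand $a(x)\star b(0)$ in fields at $0$. The \emph{Lian--Zuckerman product} $\mu(a,b)$ is the coefficient of $x^0(\log|x|)^0$, cf.\ \cite{LZ,Z2}.

\hd{Examples.} (i) For invertible $g$ we obtain the open string, with $h=2\alpha'$.

(ii) Take coordinates $X^i,Y_i$, let $g=\left(\begin{smallmatrix}\eta&1\\1&0\end{smallmatrix}\right)$ and $\theta=0$, and put $p_i=\p Y_i$. Keep only the fields whose coefficients do not depend on $Y$. This subspace is closed under the operations of Section 3. For $\eta=0$ we have $X^i(x)p_j(y)\sim h\delta^i_j/(x-y)$, so we obtain the light modes of the $\beta$-$\gamma$ vertex algebra with their usual $Q$ and $\mu$. The matrix $\eta$ plays the role of the flat background of \cite{Z1}.

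\section{Ordered products and the $A_\infty$-algebra}
\hd{3.1. Local operations.}
Let $\mE$ be the space of compactly supported differential forms on $\R$ with values in $H$, completed in $X$ and $h$. The form $dx$ is odd, of degree $1$ and weight $-1$. Let $\p_x$ denote the derivative of the test function, and put
$$d=dx\,(\p_x+\p),\qquad \iota=b_{-1}-\frac{\p}{\p(dx)},\qquad {\textstyle\int}(f_0a_0+f_1a_1dx)=\int f_1(x)a_1(x)\,dx\in\mO .$$
Then $\int(Q+d)=Q\int$, $\ \int\iota=b_{-1}\int$ and $[\iota,Q+d]=-\p_x$. The substitution $\sigma:c\mapsto c+dx$ maps $H$ isomorphically onto the kernel of $\iota$ in $H[dx]$, and $(Q+d)\sigma=\sigma Q$.

We use the tensor coalgebra on $\mE[1]$, with the Koszul sign rule. Unary operators such as $\iota$ and $\p_x$ act on its words by the Leibniz rule. An $A_\infty$-structure is a coderivation of degree $1$ and square zero. We write $e^\alpha=\sum_{n\ge0}\alpha^{\otimes n}$.

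Write the arguments of a multilinear map as $f_iu_iM_i$. Here $f_i$ is a test function, $u_i$ is a function of $X$, and $M_i$ is a monomial in $dx$, the ghosts and the $\p^kX$ with $k\ge1$.

\hd{Definition 3.1.}{\it A map $\phi:\mE^{\otimes n}\to\mE$ is {\rm local of weight $w$} if, for fixed $M_1,\dots,M_n$, its coefficient at each power of $h$ is a finite linear combination of terms
$$\prod_if_i^{(r_i)}\prod_i\p^{\gamma_i}u_i\cdot M,\qquad \sum r_i+\wt M=\sum\wt M_i+w,$$
where the $\gamma_i$ are multi-indices and $M$ is a monomial.}

\medskip
Local operations also make sense for $f_i$ without compact support. Fix a local differential $\tilde D_1$ on $\mE$ of weight zero with $[\iota,\tilde D_1]=-\p_x$, for instance $Q+d$. Put
$$\delta\phi=(Q+d)\phi-(-1)^{|\phi|}\phi\tilde D_1,\qquad \nu\phi=[\iota,\phi].$$
These are anticommuting differentials, since local operations commute with $\p_x$. Call $\phi$ \emph{basic} if $\nu\phi=0$, and \emph{null} if $\int\phi=0$.

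\hd{Lemma 3.1.}{\it Let $\phi$ be local.

(i) If $\phi$ is null and basic and $\delta\phi=0$, then $\phi=\delta\psi$ with $\psi$ local, null and basic.

(ii) If $\nu\phi$ is null, there is a local basic $\phi'$ with $\int\phi'=\int\phi$.

\noindent The operations $\psi$ and $\phi'$ have the weight of $\phi$, and are divisible by $h$ if $\phi$ is.}
\pf Integrating by parts, write the one-form part of $\phi$ as $d\psi+\rho$, where $\psi$ takes values in $0$-forms and $\rho$ contains no derivatives of $f_n$. If $\phi$ is null, then $\rho=0$, because $f_n$ and the jets of the other functions and fields are arbitrary. Also, $d$ is injective on compactly supported $0$-forms, and $\delta\psi-d\psi$ takes values in $0$-forms. Hence the null operations are exactly those of the form
$$\phi_0+\delta\psi,\qquad \phi_0,\psi\ \text{local with values in $0$-forms},$$
and this expression is unique. The operator $\nu$ preserves the class of operations with values in $0$-forms.

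In (i), uniqueness applied to $\delta\phi=\delta\phi_0=0$ gives $\phi_0=0$. Applied to $\nu\phi=0$ it gives $\nu\psi=0$.

In (ii), write $\nu\phi=\phi_0+\delta\psi$. From $\nu^2=0$ we get $\nu\phi_0=\nu\psi=0$. Since $\iota c=1$, it follows that $\nu(c\phi_0)=\phi_0$ and $\nu(c\psi)=\psi$. Take $\phi'=\phi-c\phi_0+\delta(c\psi)$. \done

\hd{3.2. Admissible maps.}
A distribution $t$ on $\R^n$ is \emph{almost homogeneous of degree $e$} if $\epsilon^{-e}t(\epsilon x)$ is a polynomial in $\log\epsilon$ for $\epsilon>0$.

\hd{Definition 3.2.}{\it A map $R:\mE^{\otimes n}\to\mO$ is {\rm admissible} if, for fixed $M_i$, its coefficient at each power of $h$ is a finite sum of terms
\begin{equation}\label{adm}
\int t(x)\,\Pi(x)\prod_if_i(x_i)\,(\p^{\gamma_i}u_i)(X(x_i))\,d^nx .
\end{equation}
Here $\Pi$ is a product of factors $\p^kX(x_i)$ with $k\ge1$, factors $\p^kc(x_i)$, and derivatives of $\frac{c(x_i)-c(x_j)}{x_i-x_j}$, a $k$-th derivative having weight $k$. The distribution $t$ is translation invariant and almost homogeneous of degree $\wt\Pi-n-\sum\wt M_i$.}

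\medskip
If $R$ is admissible, so is $QR$. So is the composite of $R$ with local operations of weight zero: one inserts delta functions and integrates by parts.

Call a word $\alpha_1\otimes\dots\otimes\alpha_n$ \emph{separated} if there are disjoint compact intervals $I<J$ such that each $\alpha_i$ is supported in one of them and both occur.

\hd{Lemma 3.2.}{\it An admissible map which vanishes on separated words equals $\int\phi$, where $\phi$ is local of weight zero. There is a unique such $\phi$ with values in one-forms and without derivatives of $f_n$.}
\pf Fix the $u_i$, the $M_i$ and the order in $h$. The kernel of the map vanishes near each point off the diagonal $x_1=\dots=x_n$. Put $y_i=x_i-x_n$ for $i<n$, and let $\chi(y)$ be a cutoff equal to $1$ near $0$. Inserting $\chi(y/\epsilon)$ in all the terms (\ref{adm}) does not change their sum.

Expand the smooth factors of each term in $y$. Since $t$ has finite order near $0$, a remainder of sufficiently high order contributes $o(1)$ as $\epsilon\to0$. The Taylor term with $y^r$ contributes $\langle t,\chi(y/\epsilon)y^r\rangle\int\phi_r$, where $\phi_r$ is local of weight $w=\deg t+n-1+|r|$. The numerical factor is $\epsilon^w$ times a polynomial in $\log\epsilon$.

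If a finite linear combination of the functions $\epsilon^w\log^l\epsilon$ has a limit at $0$, that limit is its constant term. This term is the integral of a local operation of weight zero. The last assertion follows by integration by parts, as in Lemma 3.1. \done

The proof treats each choice of the $u_i$ separately, so it also applies to maps defined for fixed $u_i$ only. Both lemmas remain true, with the same proofs, if $M$ and $\Pi$ may contain undifferentiated factors $X^\mu$. We then speak of \emph{polynomial coefficients}.

We also need a standard analytic fact, proved by Speer's sector method \cite{Sp}. For a set $I$ of consecutive indices put $s_I=\sum_{p<q\in I}s_{pq}$.

\hd{Lemma 3.3.}{\it The function $\mathbf 1_{x_1<\dots<x_n}\prod_{p<q}(x_q-x_p)^{s_{pq}}$ continues to a meromorphic family of distributions. It has at most simple poles, along the hyperplanes $s_I=1-|I|-m$ with $|I|\ge2$ and $m\in\mathbb Z_{\ge0}$.}
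\pf Split the points at the largest gap $x_{i+1}-x_i$, and repeat on both sides. This divides the domain into sectors labelled by planar binary trees. Each vertex corresponds to a set $I$ and to its largest gap. Let $t_I\in(0,1)$ be the ratio of this gap to the gap of the parent vertex; at the root let $t_I$ be the gap itself. In these coordinates the integrand, with the Jacobian, is $\prod t_I^{s_I+|I|-2}$ times a function smooth up to the boundary and entire in $s$. Taylor expansion in the $t_I$ gives the claim. \done

\hd{3.3. Ordered products.}
Chen's iterated integral \cite{Ch} is
$$\Ch(a_1dx\otimes\dots\otimes a_ndx)=\int_{x_1<\dots<x_n}a_1(x_1)\cdots a_n(x_n)\,d^nx,$$
where the $a_i$ include the test functions. It is zero if some argument is a $0$-form. Stokes' formula gives $Q_0\Ch=\Ch\,D^{cl}$, where $D^{cl}$ has components $D_1^{cl}=Q_0+d$ and $D^{cl}_2(\alpha,\alpha')=(-1)^{|\alpha|-1}\alpha\alpha'$.

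\hd{Definition 3.3.}{\it A {\rm system of ordered products} is a map $T$ of degree zero from words to $\mO$, with $T_0=1$ and admissible components $T_n$, such that:

(a) $T\equiv\Ch$ modulo $h$, and $b_{-1}T=T\iota$;

(b) $T(w'\otimes w'')=T(w')\star T(w'')$ if $w',w''$ are supported in $I<J$ respectively, and $T$ vanishes on all other separated words.

\noindent An {\rm anomaly differential} for $T$ is an $A_\infty$-structure $D$ on $\mE$, with local components of weight zero, such that
\begin{equation}\label{ward}
QT=TD,\qquad [\iota,D]=-\p_x,\qquad D\equiv D^{cl}\ \ {\rm mod}\ h .
\end{equation}
We call $T$ and $D$ {\rm normalized} if $T_1=\int$ and $D_1=Q+d$.}

\medskip
Local operations vanish on separated words. Therefore (b) is preserved when $T$ is composed with a coalgebra morphism with local components.

\hd{Proposition 3.1.}{\it A normalized system of ordered products exists.}
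\pf Put
$$P_s(x,y)=-hg\,\frac{|x-y|^s-1}{s}+h\theta\sgn(y-x)|x-y|^s,\qquad I_s=e^{\Delta_{P_s}}\Ch .$$
For fixed $M_i$ and fixed order in $h$, the map $I_s$ is defined when ${\rm Re}\,s$ is large. On the diagonal $P_s$ is then $hg/s$, and those of its derivatives which occur vanish. The kernels of $I_s$ are those of Lemma 3.3, with $s_{pq}=l_{pq}s-m_{pq}$. Here $l_{pq},m_{pq}\in\mathbb Z_{\ge0}$, and $m_{pq}=0$ whenever $l_{pq}=0$. Such a line is not contained in a polar hyperplane. Hence $I_s$ is meromorphic in $s$, and its Laurent coefficients at $0$ are admissible. It satisfies (b) for the Wick product defined by $P_s$. That product is holomorphic at $s=0$, with value $\star$.

We construct a coalgebra morphism $Z_s$ with local components such that $I_sZ_s$ is regular at $0$. Put $Z_{s,1}=e^{-h\Box/2s}$, so that $I_{s,1}Z_{s,1}=\int$. Suppose that the components of arity less than $n$ are chosen, and set $Z_{s,n}=0$ provisionally. By (b) and induction, the principal part of $(I_sZ_s)_n$ vanishes on separated words. On one-forms without ghosts write it as $\int\phi(s)$, in the normal form of Lemma 3.2, and set $Z_{s,n}=-Z_{s,1}\phi(s)$. This cancels the pole. Extend $Z_{s,n}$ to all one-forms by treating ghost factors as part of the test functions, as $I_s$ does. Let it vanish if some argument is a $0$-form.

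Then $T=I_sZ_s|_{s=0}$ satisfies (b) and reduces to $\Ch$ modulo $h$. It commutes with $b_{-1}$ and vanishes on $0$-forms, so $b_{-1}T=T\iota$. \done

We call this system \emph{minimal}. In it, ghosts behave as test functions. Moreover, $Z_s-\mathrm{id}$ is divisible by $h$ and is a \emph{pure pole}: at each order in $h$ it is a polynomial in $1/s$ without constant term.

\hd{Theorem 3.1.}{\it (i) Every normalized system $T$ has a normalized anomaly differential $D$.

(ii) Let $(T,D)$ be normalized, and let $(\tilde T,\tilde D)$ be any system with an anomaly differential. There is a coalgebra automorphism $Z\equiv\mathrm{id}$ modulo $h$, with basic local components of weight zero, such that $\tilde T=TZ$ and $DZ=Z\tilde D$. This also holds if $\tilde T$, $\tilde D$ and $Z$ are allowed polynomial coefficients.}
\pf (i) Start with $D_1=Q+d$. Let $n\geq2$, and suppose that (\ref{ward}) and $D^2=0$ hold on words of length less than $n$. Put provisionally $D_n=D_n^{cl}$, which is basic. Let $R$ be the restriction of $QT-TD$ to words of length $n$.

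The map $R$ is admissible and divisible by $h$. It vanishes on separated words, by (b), the induction hypothesis and the fact that $Q$ is a derivation of $\star$. By translation invariance,
$$b_{-1}R+R\iota=[b_{-1},Q]T-T[\iota,D]=\p T+T\p_x=0.$$
Lemmas 3.2 and 3.1(ii) give $R=\int\phi$ with $\phi$ basic. After adding $\phi$ to $D_n$, the identity $QT=TD$ holds in length $n$.

On words of length $n$, the operator $D^2$ now reduces to its component $\rho:\mE^{\otimes n}\to\mE$. This component is divisible by $h$. It is basic because $[\iota,D^2]=0$, null because $TD^2=Q^2T=0$, and $\delta$-closed because $[D,D^2]=0$. By Lemma 3.1(i), $\rho=\delta\psi$ with $\psi$ null and basic. Replacing $D_n$ by $D_n-\psi$ gives $D^2=0$ in length $n$ and preserves (\ref{ward}).

(ii) Let $n\ge1$, and suppose that both identities hold in lengths less than $n$. Put provisionally $Z_n=\mathrm{id}$ if $n=1$ and $Z_n=0$ otherwise. As before, $(\tilde T-TZ)_n=\int\phi$ with $\phi$ basic and divisible by $h$. Add $\phi$ to $Z_n$.

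Let $\rho$ be the $n$-th component of $E=DZ-Z\tilde D$. It is basic and divisible by $h$. It is null because $TE=Q\tilde T-\tilde T\tilde D=0$ in length $n$. It is $\delta$-closed because $DE+E\tilde D=0$. Thus $\rho=\delta\psi$ with $\psi$ null and basic, and we replace $Z_n$ by $Z_n-\psi$. \done

\hd{3.4. The algebra of light modes.}
Let $(T,D)$ be normalized, and take all test functions equal to $1$. Then $D$ anticommutes with $\iota$, so its components preserve $\sigma H$. They also preserve the weight. Hence the formula
$$\sigma\, m_n(a_1,\dots,a_n)=D_n(\sigma a_1,\dots,\sigma a_n)$$
defines operations on $\mF$. We denote the resulting algebra by $\mF(g,\theta)$.

\hd{Theorem 3.2.}{\it (i) $\mF(g,\theta)$ is an $A_\infty$-algebra with $m_1=Q$. At each order in $h$ its operations are polydifferential with constant coefficients. Up to an isomorphism of the same kind, it does not depend on $(T,D)$.

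(ii) The product $(-1)^{|a|-1}m_2(a,b)$ is polydifferentially homotopic to $\mu(a,b)$. Thus an $A_\infty$-isomorphism with linear part the identity makes it equal to $\mu$.

(iii) The operations preserve the $\C[[h]]$-span of $u$, $cA$, $hc'u$, $hcc'A$, $hcc''u$, $h^2cc'c''u$. On its reduction modulo $h$, which is the quasiclassical limit in the sense of \cite{Z1}, they vanish for $n\ge4$.}
\pf Part (i) follows from Theorem 3.1.

(ii) Let $\chi$ be a smooth step from $0$ to $1$. Let $f$ be a test function equal to $1$ on an open interval containing the support of $d\chi$. With $\varepsilon=(-1)^{|a|-1}$, put
$$k(a,b)=\varepsilon\,T_2(f\sigma a,d\chi\,\sigma b)+{\textstyle\int}\big(D_2(\sigma a,\chi\sigma b)-\chi\,\sigma m_2(a,b)\big).$$
The last integrand has compact support. Apply $QT=TD$ to the first term and $D^2=0$ to the second. The two terms containing $\int D_2(\sigma a,d\chi\,\sigma b)$ cancel, and we get
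$$Qk(a,b)+k(Qa,b)+\varepsilon k(a,Qb)=\varepsilon\,T_2(df\,\sigma a,d\chi\,\sigma b)-{\textstyle\int}d\chi\,\sigma m_2(a,b).$$
By (b), only the part $\rho(x)dx$ of $df$ lying to the left of $d\chi$ contributes. Its integral is $1$. Therefore $\varepsilon\int\chi'(y)\,m_2(a,b)(y)\,dy$ is homotopic to $\iint\rho(x)\chi'(y)\,a(x)\star b(y)\,dx\,dy$. Since $\p=[Q,b_{-1}]$ and the region $x<y$ is convex, the latter is homotopic to $a(-1)\star b(0)$.

Now evaluate observables on polynomial $X$ and $c$, express the result through their jets at $0$, and keep the part of weight zero. This is a chain map $\mO\to\mF$. It sends the first expression to $\varepsilon m_2(a,b)$ and the last to $\mu(a,b)$. By (\ref{adm}) it sends the homotopies to polydifferential operators.

(iii) For $m_1$ see (\ref{Q}). For each of the six rescaled monomials, the dimension minus the ghost number is $0$ or $1$. Consider a term of $m_n$ with $p$ derivatives, whose coefficient in the rescaled basis is a multiple of $h^j$. Since $m_n$ has degree $2-n$ and does not lower the dimension, $2j\ge p+n-3$. Hence $j\ge0$ for $n\ge2$, and $j\ge1$ for $n\ge4$. \done

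Since all formulas are polydifferential, they remain valid for smooth coefficient functions on $\R^N$.

\section{The beta function}
\hd{4.1. The Callan--Symanzik and Maurer--Cartan equations.}
From now on $T$ is the minimal system. Let $A=A_\mu\p X^\mu$ have coefficients in $r\times r$ matrices. A \emph{coupling} for $A$ on an open interval $U$ is a matrix-valued one-form $\alpha$ in $\mE$, without ghosts and of positive dimension, which equals $A\,dx$ on $U$. The \emph{renormalized Wilson line} is $W(\alpha)=T(e^\alpha)$. This series converges in the filtration by dimension.

A vector field $\xi$ rescales lengths near $x$ at the rate $\xi'(x)$. The beta function, in the form also known as the Weyl anomaly coefficient \cite{Os}, is the change of the coupling which compensates for this.

\hd{Definition 4.1.}{\it A matrix-valued field $\beta=\beta_\mu\p X^\mu$ is the {\rm beta function} of $A$ if, for every coupling and every $\xi\in C_c^\infty(U)$,}
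\begin{equation}\label{CS}
L_\xi W(\alpha)+\frac{d}{d\epsilon}\Big|_{\epsilon=0}W(\alpha+\epsilon\,\xi'\beta\,dx)=0 .
\end{equation}

Equation (\ref{CS}) for a single coupling already determines $\beta$. Indeed, the second term is linear in $\beta$, and its part of lowest dimension is $\int\xi'\beta_{low}\,dx$. If this vanishes for all $\xi$, then $\beta_{low}$ is constant along every path, and so it is zero.

For $\Psi=cA+c'v$ with $v=O(h)$ put $\MC(\Psi)=\sum_nm_n(\Psi,\dots,\Psi)$. By dimension, a term of order $h^j$ has at most $2j+1$ factors $A$. So the sum is finite at each order.

\hd{Theorem 4.1.}{\it There is a unique $v(A)=O(h)$ for which the $cc''$-component of $\MC(cA+c'v(A))$ vanishes. The beta function exists, and with $\Psi(A)=cA+c'v(A)$ it is given by
\begin{equation}\label{main}
\MC(\Psi(A))=cc'\beta(A).
\end{equation}
At each order in $h$, both $v$ and $\beta$ are differential polynomials in $A$. In particular, $A$ extends to a Maurer--Cartan element if and only if its renormalized Wilson line is invariant under reparametrizations of $U$. With $F=dA+A\wedge A$ and $\nabla=\p+[A,\cdot\,]$,}
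$$\beta_\mu=\tfrac h2\nabla^\nu F_{\nu\mu}+O(h^2).$$
\pf Modulo $h$ the operations are those of a differential graded algebra, and the $cc''$-component is $v$. So $v(A)$ is found uniquely by iteration. Define $\beta$ by (\ref{main}).

Let $\tilde\alpha=\alpha+f\Psi(A)$, where $f=1$ on $U$; we may assume $U$ bounded. Then $\tilde\alpha=\sigma\Psi(A)$ on $U$. Since $T$ vanishes on $0$-forms, $W(\alpha)=T(e^{\tilde\alpha})$. By (\ref{ward}),
$$QW(\alpha)=T(e^\alpha\otimes\gamma\otimes e^\alpha),\qquad \gamma=\sum_nD_n(\tilde\alpha,\dots,\tilde\alpha).$$
Only the one-form part of $\gamma$ contributes, and it is linear in the ghost. On $U$ we have $\gamma=\sigma(cc'\beta)=cc'\beta-c'\beta\,dx$. Ghosts enter $T$ as test functions. Putting $c=\xi$ therefore replaces $\gamma$ by $-\xi'\beta\,dx$ on the whole line. This is (\ref{CS}).

To find the first term, let $\Hol=\Ch(e^\alpha)$ be the classical holonomy. Modulo $h^2$, the series $W(\alpha)$ is the value at $s=0$ of
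$$\Hol+\Delta_{P_s}\Hol+\Ch(e^\alpha\otimes z_s\otimes e^\alpha),$$
where $z_s$ is the counterterm of order $h$. On $U$ it has weight zero, so it is again a one-form on the target. Thus $Q_0$ annihilates the first and third terms when $c=\xi$. It follows that, modulo $h^2$, $L_\xi W$ is the value at $s=0$ of $\Delta_{\kappa-\mL P_s}\Hol$.

Take $\alpha=fA\,dx$. The second variation of $\Hol$ in a direction $Y$ is the sum of a double integral with bounded kernel and a single integral. On $U$ the integrand of the latter is
$$\Hol_{<x}\big(\nabla_\rho F_{\nu\mu}Y^\rho Y^\nu\p X^\mu+F_{\nu\mu}Y^\nu\p Y^\mu\big)\Hol_{>x},$$
cf.\ \cite{AGV}. The double integral contributes zero at $s=0$, because $\mL P_s\to\kappa$ in $L^1_{loc}$. For large ${\rm Re}\,s$ the kernel $\mL P_s$ does not contribute to the single integral. Finally, $\kappa$ is symmetric in its indices, equals $-hg\xi'$ on the diagonal, and vanishes near the diagonal outside $U$. Hence
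$$L_\xi W=-\tfrac h2\int\xi'\,\Hol_{<x}\nabla^\nu F_{\nu\mu}\p X^\mu\,\Hol_{>x}\,dx+O(h^2),$$
and comparison with (\ref{CS}) finishes the proof. \done

\hd{4.2. The gradient formula.}
We obtain an action from the Wilson loop on a circle. The passage from a cyclic cocycle to a two-form follows \cite{KS}, and the resulting formula has the shape proposed in \cite{W,Sh}.

\hd{Theorem 4.2.}{\it Let $\theta=0$. There is a single-trace functional $S(A)$, local at each order in $h$, whose variation in a direction $\dot A$ is
$$\dot S=\int\tr\big(\dot A_\mu\,(\mathcal G(A)\beta(A))^\mu\big)\,d^NX .$$
Here $\mathcal G(A)=g+O(h)$ is a differential operator at each order in $h$. So for invertible $g$ the Euler--Lagrange equation of $S$ is equivalent to $\beta=0$.}
\pf Take coefficients in $C_c^\infty(\R^N)$. Let $\mathsf t$ be the signed cyclic rotation of words, $\mathsf N$ the sum of all rotations, and $\mathsf b$ the Hochschild differential of $D$. We use the standard identities $D\mathsf N=\mathsf N\mathsf b$ and $\mathsf b(1-\mathsf t)=(1-\mathsf t)D$.

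\emph{Step 1: products on the circle.} On $\R/2\pi\mathbb Z$ take $P^\circ=-hg\log|2\sin\frac{x-y}2|$ and $Q^\circ=Q_0+\Delta_{\mL P^\circ}$. Suppose that the supports of the entries of a word miss some point, and cut the circle there. On the resulting interval $C=P^\circ-P$ is smooth. Put $T^\circ=e^{\Delta_C}T\mathsf N$.

This does not depend on the cut. Indeed, two cuts divide the circle into two arcs, and we may assume that each entry lies in one of them. If only one arc occurs, use translation invariance. Otherwise, by (b), both definitions give zero unless the word is a rotation of $w'\otimes w''$ with $w',w''$ in different arcs. In that case both give the same graded commutative Wick product defined by $P^\circ$.

So $T^\circ$ extends to all words by partitions of unity. It is invariant under $\mathsf t$. By (\ref{conj}) and (\ref{ward}), $Q^\circ T^\circ=T^\circ\mathsf b$, and also $b_{-1}T^\circ=T^\circ\iota$.

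\emph{Step 2: a cyclic cocycle.} Identify $\mF$ with $\sigma\mF$. For a word $w$ of shifted degree $2$, evaluate $T^\circ w$ on constant $X$ and on the pair of vector fields $(\cos x,\sin x)$. Let $\tau(w)$ be the integral of the result over $X\in\R^N$.

We claim that $\tau\mathsf b=0$. For $c$ in the span of $1,\cos x,\sin x$ one has $\mL P^\circ=-\frac h2g\,(c'(x)+c'(y))$. So at constant $X$ the operator $\Delta_{\mL P^\circ}$ produces a total derivative in $X$. At constant $X$ the operator $Q_0$ contributes only the value of $T^\circ w$ on the bracket $[\cos x\,\p_x,\sin x\,\p_x]=\p_x$. This value is $b_{-1}T^\circ w=T^\circ\iota w=0$, which proves the claim. Note also that $\tau(cc'c''u)$ is a nonzero multiple of $\int u\,d^NX$.

\emph{Step 3: the action.} Put $\tilde\tau_n=\tau_n/n$, so that $\tau=\tilde\tau\mathsf N$. Then $\tilde\tau D\mathsf N=0$. Hence $\tilde\tau D=\lambda(1-\mathsf t)$, where $\lambda$ is obtained from $\tilde\tau D$ by applying a polynomial in $\mathsf t$ in each length. The cochain $\vartheta=\lambda\mathsf b$ is cyclic, since $\vartheta(1-\mathsf t)=\tilde\tau D^2=0$. Extend the cochains to matrices by the trace. With $\Psi=\Psi(A)$ and $M=\MC(\Psi)$, define
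$$S=\sum_n\frac1n\vartheta(\Psi^{\otimes n})-\lambda(M\otimes e^\Psi).$$
The variation of the first sum is $\lambda\mathsf b(\dot\Psi\otimes e^\Psi)$, and
$$\mathsf b(\dot\Psi\otimes e^\Psi)=\dot M\otimes e^\Psi+\dot\Psi\otimes e^\Psi\otimes M\otimes e^\Psi.$$
Therefore
$$\dot S=\lambda(\dot\Psi\otimes e^\Psi\otimes M\otimes e^\Psi)-\lambda(M\otimes e^\Psi\otimes\dot\Psi\otimes e^\Psi).$$
By (\ref{main}) and integration by parts, this has the required form with some differential operator $\mathcal G$.

By dimension, a term of $\mathcal G$ with $p$ derivatives and $l$ factors $A$ has order $h^j$ with $2j=2+p+l$. The leading term thus has $p=l=0$. It is the part without derivatives of $\lambda(1-\mathsf t)(\dot\Psi\otimes M)=\tilde\tau D(\dot\Psi\otimes M)$. By (\ref{Q}), all terms involving $Q$ contain derivatives, including those coming from the homotopy of Theorem 3.2(ii). What remains is $\tau$ applied to
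$$\mu(c\dot A,cc'\beta)=-\tfrac h2\,g^{\mu\nu}\dot A_\mu\beta_\nu\,cc'c''+\text{terms with derivatives}.$$
Dividing $S$ by a nonzero multiple of $h$ gives $\mathcal G=g+O(h)$. \done

\section{Constant field strength and Born--Infeld theory}
In this section $g$ is numerical, and we start from $\theta=0$.

\hd{5.1. The Abelian beta function.}
For a scalar coupling put $z_s(\alpha)=\sum_nZ_{s,n}(\alpha,\dots,\alpha)$. Then
\begin{equation}\label{ab}
I_sZ_se^\alpha=e^{\Delta_{P_s}}\exp{\textstyle\int}z_s(\alpha).
\end{equation}
We shall use the \emph{uniqueness of pole subtraction}: $\int z_s(\alpha)$ is the only local functional which differs from $\int\alpha$ by a pure pole divisible by $h$ and makes (\ref{ab}) regular. Indeed, at the lowest order in $h$ where two such functionals differ, their difference is both regular and a pure pole.

\hd{Proposition 5.1.}{\it For $r=1$, the beta function is at each order a polynomial in $F$ and its derivatives. In each term the total number of derivatives acting on the factors $F$ is odd.}
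\pf By uniqueness of pole subtraction, $W(\alpha)$ depends only on $\int\alpha$. Let $u(0)=0$ and let $f=1$ on $U$. The forms $f(A+\p u)dx$ and $(fA-f'u)dx$ have the same integral, and they are couplings for $A+\p u$ and for $A$. Hence $\beta(A+\p u)=\beta(A)$, which proves the first claim. A term of order $h^j$ with $n$ factors $A$ and $p$ derivatives has $n+p=2j+1$ by dimension. So $p-n$ is odd. \done

\hd{5.2. The Seiberg--Witten equivalence.}
Let $B$ be a constant two-form, and put $A_B=\frac12B_{\mu\nu}X^\mu\p X^\nu$. By Proposition 5.1, $\beta(A_B)=0$, so $\Psi_B=\Psi(A_B)$ is a Maurer--Cartan element. Inserting it in all possible ways in the operations gives the twisted algebra $\mF(g,0)^{B}$. Put
\begin{equation}\label{SW}
G=G(B)=\big(1+\pi^2h^2(gB)^2\big)^{-1}g,\qquad \theta_B=\tfrac12\pi^2h\,gBG .
\end{equation}

\hd{Theorem 5.1.}{\it There is an $A_\infty$-isomorphism $\mF(g,0)^B\cong\mF(G,\theta_B)$. It is the identity modulo $h$, and at each order it is polydifferential with polynomial coefficients. For every $r$ it induces an invertible change of variables $a\mapsto\hat a$ such that
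$$\beta_{g,0}(A_B\mathbf 1+a)=0\quad\Longleftrightarrow\quad\beta_{G,\theta_B}(\hat a)=0 .$$
Up to an exact form, the linear part of $\hat a$ is $e^{\Delta_{p_0}}a$, where $p_0=O(h)$ is a constant symmetric matrix.}
\pf Let $f=1$ on an interval $U$, and put $\alpha_B=fA_Bdx$. Then $q=\int\alpha_B$ equals $\frac12\langle X,KX\rangle$, where $K=B(f\p+\frac12f')$. Put $R_s=\sum_k(P_sK)^k$.

\emph{Step 1: the dressed propagator.} For $p\ne0$ the Fourier transform of $P_s$ is $h\gamma(s)g|p|^{-1-s}$, where $\gamma(s)=2\Gamma(1+s)\sin(\pi s/2)/s$ and $\gamma(0)=\pi$. Consider the series of homogeneous distributions
\begin{equation}\label{symb}
\sum_{k\ge0}(h\gamma(s))^{k+1}(i\sgn p)^k(gB)^kg\,|p|^{-1-(k+1)s}.
\end{equation}
The inverse transform of the $k$-th term is a meromorphic multiple of $\sgn(x-y)^k|x-y|^{(k+1)s}$. At $s=0$ it has at most a simple pole, with constant residue. For $s=0$ and $p\neq 0$ the sum (\ref{symb}) is $\pi hG/|p|+2ih\theta_B/p$. So we can add to its inverse transform a constant $p_{-1}/s+p_0$ such that the result $P'_s$ is holomorphic at $0$ and $P_0'$ is the propagator (\ref{P}) of $(G,\theta_B)$. Primes will refer to this theory.

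The kernel $C_s=R_sP_s-P_s'$ is smooth on $U\times U$. To see this, split $P_s=\chi P_s+(1-\chi)P_s$, where $\chi(x-y)$ is a cutoff near the diagonal. The terms of $(P_sK)^kP_s$ containing $(1-\chi)P_s$ are smooth. In the remaining term, over a compact subset of $U\times U$, we may replace $f$ by $1$ if the support of $\chi$ is small. That term is then a convolution. For large $|p|$ its Fourier transform differs from the $k$-th term of (\ref{symb}) by a rapidly decreasing function. These statements are locally uniform in $s$. Thus $C_s$ is a meromorphic family of smooth kernels near ${\rm Re}\,s\ge0$, regular at $0$.

\emph{Step 2: comparison of ordered products.} For $O$ supported in $U$ put
$$\Phi_s(O)(X)=e^{\frac12\langle X,KR_sX\rangle}\,(e^{\Delta_{C_s}}O)(R_sX).$$
This map is holomorphic at $s=0$, and modulo $h$ it is multiplication by $e^q$. By induction on the order in $h$, the map $\Phi=\Phi_0$ is injective, and a meromorphic family $O_s$ is regular at $0$ whenever $\Phi_s(O_s)$ is.

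The Gaussian formula reads $e^{\Delta_{P_s}}(e^qO)=n_s\Phi_s(e^{\Delta_{P_s'}}O)$, where $n_s=1+O(h)$ is a scalar. For iterated integrals $O$ it holds when ${\rm Re}\,s$ is large, and then by continuation. Taking $O=1$ and using uniqueness of pole subtraction, we see that $\int z_s(\alpha_B)$ is $q$ minus the principal part of $\log n_s$.

Let $T^B$ be obtained from $T$ by inserting $\alpha_B$ in all possible ways. Define $Z_s^B$ from $Z_s$ by inserting $A_Bdx$, and $D^B$ from $D$ by inserting $\sigma\Psi_B$. By dimension, these last two sums are finite at each order in $h$. So $Z^B_s$ and $D^B$ have local components with polynomial coefficients. For a word $w$ supported in $U$, the shuffle formula for iterated integrals gives
$$T^B(w)=\Big[e^{\Delta_{P_s}}\big(e^{\int z_s(\alpha_B)}\,\Ch(Z_s^Bw)\big)\Big]_{s=0}.$$
Apply the Gaussian formula to the right-hand side. We find that $e^{\Delta_{P'_s}}\Ch\,Z_s^B$ is regular at $0$, and that its value $\tilde T$ there satisfies
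\begin{equation}\label{TB}
T^B(w)=n\,\Phi(\tilde Tw),
\end{equation}
with an invertible scalar $n$. The map $\tilde T$ does not depend on $f$ or $U$. As in Proposition 3.1, it is a system of ordered products for $(G,\theta_B)$, now with polynomial coefficients. Uniqueness of pole subtraction in arity one gives $\int Z^B_{s,1}=\int e^{-\Delta_{p_{-1}/s}}$. Hence $\tilde T_1=e^{\Delta_{p_0}}\int$.

\emph{Step 3: $L_\xi\Phi=\Phi L'_\xi$ for $\xi\in C_c^\infty(U)$.} Write $V=\xi\p$ and $R=R_0$. Then $\kappa=VP+PV^t$. Invariance of $q$ gives $V^tK+KV=0$. By (\ref{TB}) and (\ref{CS}), $L_\xi\Phi(1)=0$. Conjugation by $\Phi(1)$ therefore turns $L_\xi$ into the sum of $\Delta_\kappa$ and the linear vector field $V+\kappa KR$. Using $R^{-1}=1-PK$ and $RP=PR^t$, we compute
$$R(V+\kappa KR)R^{-1}=R(V+PV^tK)=V,\qquad R\kappa R^t=V(RP)+(RP)V^t .$$
So in the variable $RX$ this operator is the vector field $V$ plus $\Delta_{\mL(RP)}$. By $[\Delta_C,Q_0]=\Delta_{\mL C}$, moving it past $e^{\Delta_{C_0}}$ replaces $RP$ by $P_0'$. This is the claim.

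\emph{Step 4: conclusion.} Insert $f\sigma\Psi_B$ in all possible ways in $QT=TD$, and restrict the ghosts to $C_c^\infty(U)$. The curvature $\sum D_n(f\sigma\Psi_B,\dots,f\sigma\Psi_B)$ vanishes on $U$, so it drops out, as in the proof of Theorem 4.1. Thus $QT^B=T^BD^B$ on words supported in $U$. By (\ref{TB}), Step 3 and the injectivity of $\Phi$, we get
\begin{equation}\label{wB}
Q'\tilde T=\tilde TD^B .
\end{equation}
Both sides depend on the ghosts only near the supports of the arguments, and $U$ is arbitrary. So (\ref{wB}) holds without restrictions.

We have $\iota\sigma\Psi_B=0$, and $\sigma\Psi_B$ is central for the classical product. Hence $D^B$ is an anomaly differential for $\tilde T$. Theorem 3.1(ii) compares $(\tilde T,D^B)$ with the minimal system of $(G,\theta_B)$. The resulting $Z$ is basic, so it restricts to the required isomorphism on light modes.

Let $\hat a$ be the gauge field in the image of $\Psi(A_B\mathbf 1+a)-\Psi_B\mathbf 1$. Then $\hat a=a+O(h)$, and the equivalence of the two equations follows from Theorem 4.1. The last assertion follows from $\int Z_1=\tilde T_1$. \done

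On functions, the Lian--Zuckerman product of $\mF(G,\theta_B)$ is the Moyal product. Formula (\ref{TB}) says that the isomorphism also matches the renormalized Wilson lines of the two theories.

\hd{5.3. The Born--Infeld equation.}

\hd{Theorem 5.2.}{\it For $r=1$ and $\theta=0$, the Maurer--Cartan expression (\ref{main}) is given by
$$\beta_\mu=\tfrac h2\,G(F)^{\nu\rho}\,\p_\nu F_{\rho\mu}+\dots,$$
where every omitted term contains at least two differentiated factors $F$. For invertible $g$, the vanishing of the displayed term is equivalent to the Euler--Lagrange equation of $\sqrt{\det(1+i\pi h\,gF)}$.}

\medskip
For an imaginary connection with real field strength $-iF$, this is the Born--Infeld Lagrangian with its usual constant $\pi h=2\pi\alpha'$.
\pf The operator $e^{\Delta_{p_0}}$ commutes with $Q'$. So (\ref{wB}) in arity one reads $Q'\int=\int D_1^B$. Let $\dot\Psi$ and $\dot\beta$ be the variations of $\Psi(A)$ and $\beta(A)$ at $A_B$ in a direction $a$. Apply this identity to $f\sigma\dot\Psi$, and put $c=\xi\in C_c^\infty(U)$. We obtain
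$$-\int\xi'\dot\beta\,dx=L'_\xi\int fa\,dx=-\tfrac h2\,G^{\nu\rho}\int\big(\xi'\p_\nu\p_\rho a_\mu\p X^\mu+\xi''\p_\nu a_\rho\big)dx.$$
Hence $\dot\beta_\mu=\frac h2G(B)^{\nu\rho}\p_\nu(\p_\rho a_\mu-\p_\mu a_\rho)$. By Proposition 5.1, every term of $\beta$ has a differentiated factor $F$. The terms with exactly one such factor are determined by the linearizations at all constant $B$. This proves the first claim.

The second is the computation of \cite{ACNY}. Take $g=1$, and put $E=i\pi hF$ and $L=\sqrt{\det(1+E)}$. Write $(1+E)^{-1}=G+\Theta$ with $\Theta$ antisymmetric; the symmetric part is $G=G(F)$. The Euler--Lagrange equation is $\p_\mu(L\Theta^{\mu\nu})=0$. We have
$$\p_\mu\Theta=-G(\p_\mu E)G-\Theta(\p_\mu E)\Theta,\qquad \p_\mu L=\tfrac12L\tr(\Theta\,\p_\mu E).$$
The terms quadratic in $\Theta$ cancel by the Bianchi identity, leaving
$$\p_\mu(L\Theta^{\mu\nu})=-L\,G^{\mu\rho}(\p_\mu E_{\rho\lambda})G^{\lambda\nu}.$$
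Both $L$ and $G$ are invertible. \done

\section{Disk amplitudes}
Let $\theta=0$ and $n\ge2$. Take covectors $k_p,\varepsilon_p$ $(1\le p\le n)$ with $k_p\cdot k_p=\varepsilon_p\cdot k_p=0$. For $I=\{p,\dots,q\}$ put $k_I=k_p+\dots+k_q$, and let $e_I$ be the matrix unit $E_{p,q+1}$ of size $n+1$. Write $k$ and $e$ when $I=\{1,\dots,n\}$. Assume that $k\cdot k=0$, and that $k_I\cdot k_I\ne0$ for $2\le|I|<n$.

To find a tree amplitude of the equation $\beta=0$, one looks for
\begin{equation}\label{pert}
A=\sum_I(\varepsilon_I\p X)\,e^{k_IX}e_I,\quad \varepsilon_{\{p\}}=\varepsilon_p,\qquad\text{such that}\qquad\beta(A)=(j\,\p X)\,e^{kX}e .
\end{equation}
The obstruction $j$, taken modulo $k$, is the colour-ordered amplitude with $n+1$ legs. The $\varepsilon_I$ may have poles in $h$. These are harmless, because they are removed by the automorphism $e_I\mapsto h^{m|I|}e_I$. Put
$$\Omega(y)=\exp\Big(-h\sum_{p<q}\frac{\varepsilon_p\cdot\varepsilon_q}{(y_p-y_q)^2}-h\sum_{p\ne q}\frac{\varepsilon_p\cdot k_q}{y_p-y_q}\Big),$$
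and let $[\ \ ]_{lin}$ denote the part linear in each $\varepsilon_p$.

\hd{Theorem 6.1.}{\it Solutions of (\ref{pert}) exist. For each of them, $j$ is congruent modulo $k$ to the Laurent expansion in $h$ of the Koba--Nielsen integral
$$\mathcal A=\int\limits_{0=y_1<\dots<y_n=1}\ \prod_{p<q}(y_q-y_p)^{-hk_p\cdot k_q}\Big[\Omega(y)\sum_p(\varepsilon_p+y_pk_p)\Big]_{lin}dy_2\cdots dy_{n-1},$$
defined by analytic continuation in the exponents.}

\medskip
Contracted with a last polarization, $\mathcal A$ is the disk amplitude of $n+1$ gluons, three of which are fixed at $0,1,\infty$.
\pf For $x_1<\dots<x_n$, the Wick product of the fields $a_p=(\varepsilon_p\p X)e^{k_pX}$ is
$$w=\prod_{p<q}(x_q-x_p)^{s_{pq}}\Big[\Omega(x)\,e^{\sum_p\varepsilon_p\p X(x_p)}\Big]_{lin}e^{\sum_pk_pX(x_p)},$$
taken at $s_{pq}=-hk_p\cdot k_q$. Regard the $s_{pq}$ as independent, and extend $w$ by zero to $\R^n$. We have $L_\xi a_p=\p(\xi a_p)$, and $L_\xi$ is a derivation of $\star$. Hence
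\begin{equation}\label{Lw}
L_\xi w=\sum_p\p_{x_p}\big(\xi(x_p)w\big)-\sum_{p<q}(s_{pq}+hk_p\cdot k_q)\frac{\xi(x_p)-\xi(x_q)}{x_p-x_q}\,w .
\end{equation}
This holds for distributions when all ${\rm Re}\,s_{pq}$ are large, and then by continuation. The same applies to the product $w_I$ of the $a_p$ with $p\in I$.

Substitute $s_{pq}=-hk_p\cdot k_q$, except that $s_{1n}=-hk_1\cdot k_n+\lambda$. Then $s_I=-\frac h2k_I\cdot k_I\neq0$ for $2\le|I|<n$, and $s_I=\lambda$ for $|I|=n$. By Lemma 3.3, each $w_I$ expands in a Laurent series in $h$, with at most a simple pole in $\lambda$. Let $V_I$ be the coefficient of $\lambda^0$ in $\int w_I\prod_{p\in I}f_p(x_p)\,dx_p$. These maps are admissible and have the factorization property (b). So Lemma 3.2, applied inductively, gives local one-forms $\alpha_I$ of weight zero such that
$$V_I=\sum T(\alpha_{I_1}\otimes\dots\otimes\alpha_{I_l}),$$
where the sum is over all decompositions of $I$ into consecutive blocks. Take all $f_p$ equal to $1$ on $U$. Then $\alpha=\sum\alpha_Ie_I$ is a coupling for a field $A$ of the form in (\ref{pert}), and $W(\alpha)=1+\sum V_Ie_I$.

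For $\xi\in C_c^\infty(U)$, the first sum in (\ref{Lw}) integrates to zero. Therefore
$$L_\xi W(\alpha)=-e\ \mathop{\rm Res}_{\lambda=0}\int\frac{\xi(x_n)-\xi(x_1)}{x_n-x_1}\,w\prod_pf_p(x_p)\,d^nx .$$
Put $x_p=x+ty_p$ with $y_1=0$ and $y_n=1$. After integration over $y$, the integrand for $x\in U$ and small $t$ is
$$t^{\lambda-2}\big(\xi'+\tfrac t2\xi''+O(t^2)\big)\big(\mathcal A_0+t\,\mathcal A\,\p X+O(t^2)\big)e^{kX}\,dt\,dx .$$
Here $\mathcal A_0$ is the scalar integral with $[\Omega]_{lin}$ in place of the bracket in $\mathcal A$, and we suppress the regular dependence of both on $\lambda$. The residue is the coefficient of $t^{\lambda-1}$ at $\lambda=0$, and it vanishes for $x$ outside the support of $\xi$. Integrating by parts,
$$L_\xi W(\alpha)=-e\int\xi'\,\big(\mathcal A-\tfrac12\mathcal A_0k\big)\p X\,e^{kX}dx .$$
Since $e\alpha=\alpha e=0$, this is equation (\ref{CS}) with $\beta$ as in (\ref{pert}) and $j=\mathcal A-\frac12\mathcal A_0k$.

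It remains to show that $j$ modulo $k$ does not depend on the solution. By Theorem 4.1, two solutions give elements $\Psi,\Psi'$ which satisfy the Maurer--Cartan equation modulo $e$. Let $2\le|I|<n$, and suppose that their components agree on all shorter blocks. Then $\Psi_I-\Psi'_I$ is $Q$-closed. It equals $Qu$ for some $u$, since $[Q,b_0]=-\frac h2k_I\cdot k_I$ is invertible. The gauge transformation generated by $ue_I$ removes this difference, and otherwise affects only longer blocks. It does not change $\MC(\Psi)$, because $e$ annihilates all the $e_I$.

After finitely many such steps, $\Psi$ and $\Psi'$ differ only in the coefficient of $e$. So $cc'\big((j-j')\p X\big)e^{kX}$ is $Q$ of a light mode of momentum $k$. By (\ref{Q}) and $k\cdot k=0$, the covector $j-j'$ is a multiple of $k$. \done

\section{Remarks and open problems}
\hd{7.1. Scope.}
The results concern formal series in $h$, and we make no claim about convergence. The critical dimension plays no role, since the antighost field does not occur among the light modes. We have treated free fields. An arbitrary vertex algebra with a formal parameter, in the sense of \cite{Z1}, would need a substitute for the space $\mO$.

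\hd{7.2. Closed strings.}
In \cite[Section 6.4]{Z1} it is conjectured that an $L_\infty$-algebra describing the Einstein equations acts on the open string algebra. We do not prove this. It is natural to repeat the induction of Theorem 3.1 with insertions in the bulk of the half-plane. To identify the result with the closed string beta function, one would also need equivariance under rotations and a treatment of the dilaton coupling.

\end{document}
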